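\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Reconstructing canonical curves \\ from a hyperplane section or an apolar cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
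Let $C$ be a canonical curve of genus at least $11$ and Clifford index at least $3$. We find all the canonical curves that share a given hyperplane section with $C$: there are no others precisely when the Wahl map of $C$ is surjective. If $C$ is Brill--Noether general or has Clifford index at least $9$, the same holds for a general apolar cubic of $C$. We also show that, in genus at least $12$, the sections of canonical curves form a component of an explicit determinantal locus of self-associated point sets.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $C \subset \PP^{g-1}$ be a smooth complex canonical curve of genus $g$, with canonical bundle $K$ and canonical ring $R$. A hyperplane cuts $C$ in a scheme $\Gamma \subset \PP^{g-2}$ of length $2g-2$, which is \emph{self-associated}, that is, equal to its own Gale transform. One can cut once more. If $U \subset H^0(K)$ is a base point free pencil, then $R_U = R/(U)$ is a Gorenstein algebra with Hilbert function $(1,g-2,g-2,1)$. By Macaulay's theorem, giving $R_U$ is the same as giving the cubic form $s \mapsto s^3$ on $H^0(K)/U$. This form is the \emph{apolar cubic} of $(C,U)$.

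We study the Torelli problem for these two constructions.
\begin{equation} \label{q:T} \tag{$\mathscr{T}$}
\text{\emph{Is a canonical curve determined by one hyperplane section, or by one apolar cubic?}}
\end{equation}
The answer is governed by the corank $c(C)$ of the \emph{Wahl map} $\bigwedge^2 H^0(K) \to H^0(3K)$, $s \wedge t \mapsto s\,dt - t\,ds$.
\begin{itemize}
\item
Suppose that $g \geq 11$ and $\Cliff(C) \geq 3$. For every hyperplane section $\Gamma$ of $C$, the possibly singular canonical curves with section $\Gamma$ are parameterized, up to equivalence, by $\PP^{c(C)}$ (Theorem~\ref{thm:points}). It follows that the map from pairs $(C,\Gamma)$ to the moduli space of self-associated sets is birational onto its image exactly when $g = 10$ or $g \geq 12$.
\item
Suppose that $C$ is Brill--Noether general of genus $g \geq 10$, or that $\Cliff(C) \geq 9$. If $c(C)=0$, then a general apolar cubic of $C$ determines both the curve and the pencil (Theorem~\ref{thm:cubic}). The equations of $C$ are obtained from the cubic by linear algebra.
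\item
For $g \geq 12$, the sections of canonical curves are dense in an irreducible component of the locus of self-associated sets $\Gamma$ with $h^1(\sI_\Gamma^2(3)) \geq g$ (Theorem~\ref{thm:schottky}). This solves the corresponding Schottky problem in the weak sense of Andreotti and Mayer.
\end{itemize}

\subsubsection*{Previous work}
Self-associated sets go back to Castelnuovo and Coble. Their relation to canonical curves is discussed by Dolgachev--Ortland~\cite{DO} and Eisenbud--Popescu~\cite{EP}, and small projective spaces are treated by Petrakiev~\cite{Pe}. The recent preprint~\cite{X1} studies the section map in genera $8$ to $11$; see also~\cite{X2}. We make no claim of novelty for the behaviour of this map at a general point when $g \leq 11$. Apolar cubics of canonical curves were investigated by Iliev--Ranestad~\cite{IR}, De Poi--Zucconi~\cite{DZ} and Ballico--Casnati--Notari~\cite{BCN}, mainly through their decompositions as sums of cubes. We know of no published answer to either half of Question~\eqref{q:T} for $g \geq 12$.

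Much more is known one dimension higher. Following Pinkham's work on deformations of negative weight~\cite{Pi}, Wahl~\cite{W2} reduced the extension of a canonical curve to a surface to the vanishing of $H^1(\sI_C^2(k))$ for $k \geq 3$. Arbarello--Bruno--Sernesi~\cite{ABS} proved this vanishing, and Ciliberto--Dedieu--Sernesi~\cite{CDS} used it to build a universal extension of $C$. The formalism of Section~\ref{sec:ext} comes from these papers.

\subsubsection*{Methods}
An algebra defined by quadrics with linear syzygies has a vector space of first order extensions, and an extension is determined by its first order part. We show that this space does not grow when $R$ is cut by one or two linear forms. The universal extension of $C$ is then also universal for $\Gamma$ and for $R_U$.

For the first cut, this is a short consequence of the theorem of~\cite{ABS}. The second cut and the Schottky problem need a stronger statement, which is the main technical result of the paper: \emph{every quartic singular along a general hyperplane section $\Gamma$ is a sum of products of quadrics containing $\Gamma$}. We write down the required products using matrix factorizations of quadrics. A Clifford module of a general quadric degenerates to an iterated extension of modules of a quadric of rank four. This reduces all the necessary checks to a single quadric of rank four, where they follow from the Riemann--Roch and residue theorems.

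\subsubsection*{Outline}
Section~\ref{sec:ext} sets up extensions of quadratic algebras and recalls the facts about canonical curves that we use. Section~\ref{sec:pencils} finds the pencil from which the quadric of rank four is built. Section~\ref{sec:quartics} proves the statement on quartics (Theorem~\ref{thm:quartics}). Section~\ref{sec:rec} deduces the three results listed above.

\section{Extensions of quadratic algebras} \label{sec:ext}

We work over $\CC$ and write line bundles on curves additively. Let $W$ be a finite-dimensional vector space, let $S = \Sym W$ and let $B = S/J$ be a graded algebra. We say that $B$ has \emph{property $(N_2)$} if $J$ has height at least two, is generated by quadrics, and the syzygies of these quadrics are generated by linear ones. We assume this property throughout the section.

Fix a row $f = (f_1,\ldots,f_m)$ whose entries form a basis of $J_2$. Let $\Syz \subset S(-2)^m$ be its module of syzygies and let $\Kos \subset \Syz$ be the submodule of Koszul syzygies. Fix a matrix $\rho$ of linear forms whose columns minimally generate $\Syz$. For a graded $B$-module $M$, the restriction map
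\begin{equation} \label{e:res}
\Hom_S(S(-2)^m , M) \longrightarrow \Hom_S(\Syz/\Kos , M)
\end{equation}
has kernel $\Hom_S(J,M)$. For $M = B$, its cokernel is the obstruction module $T^2(B)$ of~\cite{LS}. We set
\[
N(B) = \Hom_S(J,B)_{-1},
\]
and we call $B$ \emph{unobstructed} if $T^2(B)_j = 0$ for all $j \leq -2$.

\begin{Lem} \label{lem:minus2}
A row $\lambda$ of constants with $\lambda \rho = 0$ is zero. Consequently $\Hom_S(J,B)_j = 0$ for $j \leq -2$.
\end{Lem}

\begin{proof}
Such a row defines a homomorphism $J \to S$ of degree $-2$. As $J$ has height at least two, $\Hom_S(J,S) = S$, so $\lambda = 0$. Since $B_1 = S_1$, every homomorphism $J \to B$ of degree $-2$ is given by such a row. A homomorphism of lower degree kills $J_2$.
\end{proof}

Let $x \in W$ be a nonzerodivisor on $B$ and write $\overline{B} = B/xB = \overline{S}/\overline{J}$, where $\overline{S} = S/xS$. The minimal free resolution of $B$ reduces modulo $x$ to that of $\overline{B}$, so $\overline{B}$ has property $(N_2)$ as well.

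\begin{Lem} \label{lem:cut}
With the notation above, the following hold.
\begin{enumerate}
\item If $T^2(B)_{-2} = 0$, then $B$ is unobstructed and the reduction map $N(B) \to N(\overline{B})$ is bijective.
\item If $\overline{B}$ is unobstructed, then so is $B$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply~\eqref{e:res} to $0 \to B(-1) \to B \to \overline{B} \to 0$. The snake lemma gives exact sequences
\[
\Hom(J,B)_{j-1} \to \Hom(J,B)_j \to \Hom(\overline{J},\overline{B})_j \to T^2(B)_{j-1} \xrightarrow{\,x\,} T^2(B)_j \to T^2(\overline{B})_j .
\]
By Lemma~\ref{lem:minus2} for $\overline{B}$, the arrow labelled $x$ is injective for $j \leq -2$. This gives the first assertion of~(1). The second is the case $j=-1$, together with Lemma~\ref{lem:minus2} for $B$. In~(2), the arrow labelled $x$ is surjective for $j \leq -2$, and $T^2(B)_j = 0$ for $j \ll 0$.
\end{proof}

\begin{Def} \label{def:ext}
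An \emph{extension} of $B$ is a graded algebra $E = \Sym V/I$, with $I_1=0$, together with a surjection $V \to W$ with kernel $U$, such that a basis of $U$ is a regular sequence on $E$ and $E/(U) = B$. Two extensions are \emph{equivalent} if there is a graded isomorphism between them compatible with the maps to $B$. The algebra $E$ is a \emph{cone} if $I$ is generated by polynomials in the elements of a proper subspace of $V$.
\end{Def}

Choose a splitting $V = W \oplus U$. An extension has property $(N_2)$, and $f$ and $\rho$ lift to
\[
F = f + F_1 + F_2 , \qquad P = \rho + P_1 , \qquad \text{with } FP = 0 .
\]
Here $F$ is a basis of $I_2$, the matrix $P$ is linear, and subscripts denote the degree in $U$. Conversely, any such pair $(F,P)$ defines an extension, because lifting all relations is equivalent to flatness over $\Sym U$. The equation $FP=0$ reads
\begin{equation} \label{e:three}
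f P_1 + F_1 \rho = 0 , \qquad F_1 P_1 + F_2 \rho = 0 , \qquad F_2 P_1 = 0 .
\end{equation}
Regard $F$ as a function on $V^* \supset W^*$. For $\xi \in V^*$, the assignment $f \mapsto (\partial_\xi F)|_{W^*}$ defines an element of $N(B)$, as one sees by differentiating $FP=0$. We obtain a linear map
\[
\kappa_E \colon V^* \longrightarrow N(B).
\]
Its restriction to $W^*$ does not depend on $E$. If $B$ is not a cone, this restriction is injective and we view $W^*$ as a subspace of $N(B)$. We call $E$ \emph{universal} if $\kappa_E$ is bijective.

The next two propositions adapt the constructions of \cite{W2} and~\cite{CDS} to our setting. We include proofs because we need them for non-reduced and Artinian algebras.

\begin{Prop} \label{prop:univ}
Suppose that $B$ has a universal extension $\widetilde{B}$, and identify the dual of $\widetilde{B}_1$ with $N(B)$. Then $E \mapsto \im \kappa_E$ is a bijection from the equivalence classes of extensions of $B$ that are not cones to the subspaces $\Lambda$ with $W^* \subset \Lambda \subset N(B)$. The extension corresponding to $\Lambda$ is obtained by restricting the equations of $\widetilde{B}$ to $\Lambda$.
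\end{Prop}

\begin{proof}
First, a solution of~\eqref{e:three} is determined by $F_1$. Indeed, the first equation determines $P_1$, as the $f_i$ are linearly independent, and the second then determines $F_2$ by Lemma~\ref{lem:minus2}.

Let $(\widetilde{F},\widetilde{P})$ define $\widetilde{B}$. Its restriction to a subspace $\Lambda \supset W^*$ defines an extension whose map $\kappa$ is the inclusion of $\Lambda$. This extension is not a cone, since the vertex of a cone lies in the kernel of $\kappa$.

Now let $(F,P)$ define any extension $E$. The map $\kappa_E$ is the identity on $W^*$, so $(\widetilde{F} \circ \kappa_E , \widetilde{P} \circ \kappa_E)$ is a solution of~\eqref{e:three}. By the chain rule, $\widetilde{F} \circ \kappa_E$ and $F$ have the same first derivatives along $W^*$, hence the same term $F_1$. Therefore $F = \widetilde{F} \circ \kappa_E$. If $E$ is not a cone, it follows that $\kappa_E$ is injective and is an equivalence between $E$ and the restriction of $\widetilde{B}$ to $\im \kappa_E$. Finally, equivalent extensions clearly have the same image.
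\end{proof}

\begin{Prop} \label{prop:exist}
If $B$ is unobstructed and is not a cone, then it has a universal extension.
\end{Prop}

\begin{proof}
Let $\varphi_1,\ldots,\varphi_e$ be a basis of a complement of $W^*$ in $N(B)$. Take new variables $u_1,\ldots,u_e$ and put $F_1 = \sum u_a \varphi_a(f)$. As the $\varphi_a$ are homomorphisms, the first equation of~\eqref{e:three} has a solution $P_1$. Set $P = \rho + P_1$.

Let $k \in \{2,3\}$ and suppose that $F = f + \cdots + F_{k-1}$ satisfies $FP \equiv 0$ modulo $(u)^k$. Let $\omega$ be the part of $FP$ of degree $k$ in $u$. We recall why $\rho \sigma \mapsto \omega \sigma$ defines a homomorphism from $\Syz/\Kos$ to $B \otimes \Sym^k U$. Suppose that $\rho\sigma$ lies in $\Kos$, and lift it to a Koszul syzygy $\tau$ of $F$. Modulo $(u)^k$, the row $F$ defines a flat deformation, and $P \sigma - \tau$ is a syzygy of $F$ that vanishes at $u=0$. Hence $P\sigma - \tau \equiv P \sigma'$ modulo $(u)^k$, for some $\sigma'$ with entries in $(u)$. Multiplying by $F$ and taking terms of degree $k$ in $u$ shows that $\omega \sigma$ has coefficients in $J$.

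The coefficients of $\omega$ thus define classes in $T^2(B)_{-k} = 0$. For $k=2$ this provides $F_2$ with $F_1P_1 + F_2\rho = 0$. For $k=3$ it gives $F_2P_1 = 0$, because the source of~\eqref{e:res} is zero in degree $-3$. These equalities hold a priori modulo $J$, but they have degree at most one in $W$, so they hold exactly. The resulting extension is universal by the choice of $F_1$.
\end{proof}

We turn to the algebras of interest. A \emph{Gorenstein set} is a reduced set $\Gamma$ of $2g-2$ points in $\PP^{g-2}$ whose homogeneous coordinate ring $R_\Gamma$ is Gorenstein with Hilbert function $1, g-1, 2g-3, 2g-2, \ldots$. These are the self-associated sets that impose exactly $2g-3$ conditions on quadrics~\cite{EP}. Reduced hyperplane sections of canonical curves are Gorenstein sets.

\begin{Def}
A Gorenstein set $\Gamma$ with ideal $J$ has \emph{property $(Q)$} if every quartic singular at all points of $\Gamma$ lies in $J^2$.
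\end{Def}

The first part of the following lemma is due to Wahl~\cite{W2}.

\begin{Lem} \label{lem:dual}
Let $C$ be a smooth canonical curve and let $\Gamma$ be a Gorenstein set, both with property $(N_2)$.
\begin{enumerate}
\item The space $T^2(R)_{-2}$ is dual to $H^1(\sI_C^2(3))$.
\item The space $N(R_\Gamma)$ is dual to $H^1(\sI_\Gamma^2(3))$.
\item The space $T^2(R_\Gamma)_{-2}$ is zero if and only if $\Gamma$ has property $(Q)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $B = S/J$ be $R$ or $R_\Gamma$, of dimension $d=2$ or $d=1$. Its canonical module is $B(3-d)$. As $B$ is reduced, it is generically a complete intersection. So the kernel of $\Syz/\Kos \to B(-2)^m$ is torsion and is killed by every homomorphism to $B$. Hence $T^2(B) = \Ext^1_B(J/J^2,B)$. Local duality gives
\[
\Ext^i_B(J/J^2,B)_j^{\,*} \simeq H^{d-i}_\mm(J/J^2)_{3-d-j} .
\]
The spaces in (1) and (2) are thus dual to $H^1_\mm(J/J^2)_3$, and the space in (3) is dual to $H^0_\mm(J/J^2)_4$. Since $H^0_\mm(B) = 0$ and $H^1_\mm(B)_3=0$, we may replace $J/J^2$ by $S/J^2$ in these groups. They become $H^1(\sI^2(3))$ and $H^0(\sI^2(4))/(J^2)_4$.
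\end{proof}

We use the following known results.

\begin{Thm} \label{thm:known}
Let $C$ be a smooth canonical curve of genus $g$ with canonical ring $R$.
\begin{enumerate}
\item \label{k:N2} {\rm (Petri, Voisin~\cite{V}, Schreyer~\cite{S}.)} If $\Cliff(C) \geq 3$, then $R$ has property $(N_2)$.
\item \label{k:W} {\rm (Wahl~\cite{W1}; see also~\cite{CDS}.)} The space $N(R) = H^0(N_{C/\PP^{g-1}}(-1))$ has dimension $g + c(C)$.
\item \label{k:ABS} {\rm (Arbarello--Bruno--Sernesi~\cite{ABS}.)} If $g \geq 11$ and $\Cliff(C) \geq 3$, then $H^1(\sI_C^2(3)) = 0$.
\item \label{k:CHM} {\rm (Ciliberto--Harris--Miranda~\cite{CHM}.)} If $C$ is general and $g=10$ or $g \geq 12$, then $c(C) = 0$.
\item \label{k:GL} {\rm (Green--Lazarsfeld~\cite{GL}.)} A very ample line bundle $M$ on $C$ with $\deg M \geq 2g+1-2h^1(M) - \Cliff(C)$ is normally generated.
\end{enumerate}
\end{Thm}

\section{Pencils of degree \texorpdfstring{$g-3$}{g-3}} \label{sec:pencils}

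We refer to~\cite{ACGH} for the basic properties of the varieties $W^r_d$. We call $C$ \emph{Brill--Noether general} if every $W^r_d(C)$ has the expected dimension, and is empty when this number is negative. A general curve has this property. We also recall that, up to isomorphism of the target, a curve has only countably many maps onto curves of positive genus.

\begin{Def}
A line bundle $A$ of degree $g-3$ on $C$, with $h^0(A)=2$, is a \emph{good pencil} if $A$ and $L = K-A$ are globally generated and $|L|$ maps $C$ birationally onto a curve of $\PP^3$ that lies on no quadric.
\end{Def}

\begin{Lem} \label{lem:good}
Suppose that $g \geq 10$ and that
\begin{itemize}
\item[(a)] $\dim W^1_d(C) \leq d-6$ for all $d \leq g-4$, where a negative dimension means that the variety is empty;
\item[(b)] the globally generated line bundles of degree $g-2$ with $h^0=3$ form a family of dimension at most $g-10$.
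\end{itemize}
Then $C$ has a good pencil.
\end{Lem}

\begin{proof}
The variety $W^1_{g-3}$ has a component of dimension at least $g-8$, and its general member $A$ has $h^0(A) = 2$. We show that each of the other conditions fails on a countable union of sets of dimension at most $g-9$.

If $A$ has a base point, then it lies in $W^1_{g-4} + C$. If $A$ has none and $L$ has a base point $b$, then $A+b$ is as in~(b). Both families have dimension at most $g-9$. From now on, $A$ and $L$ are globally generated.

If the image of $C$ lies on a smooth quadric, then $L = L_1+L_2$ with $L_i \in W^1_{d_i}$ and $d_1+d_2 = g+1$. By~(a), we have $d_i \geq 6$, hence $d_i \leq g-5$, and such $L$ depend on at most $g-11$ parameters. If the image lies on a quadric cone, then $L = 2L_1+D$, with $L_1 \in W^1_d$ and $D$ effective. Such $L$ depend on at most $(d-6)+(g+1-2d) \leq g-11$ parameters.

Finally, suppose that $L$ is the pull-back of a complete $g^3_e$ under a map $C \to C'$ of degree $\mu \geq 2$, so that $\mu e = g+1$. If $C'$ is rational, the image is a twisted cubic and lies on a quadric. Otherwise we may fix the map, and $L$ depends on at most $\dim W^3_e(C') \leq e-3$ parameters. This is at most $g-9$ unless $g=11$, $\mu = 2$, $e=6$ and $\dim W^3_6(C') = 3$. In that case every effective divisor of degree $6$ on $C'$ has $h^0 \geq 4$, so $C'$ has genus at most $3$. Then $W^1_3(C')$ is infinite, hence so is $W^1_6(C)$, contradicting~(a).
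\end{proof}

\begin{Prop} \label{prop:good}
Suppose that $C$ is Brill--Noether general of genus $g \geq 10$, or that $\Cliff(C) \geq 9$. Then $\Cliff(C) \geq 4$ and $C$ has a good pencil.
\end{Prop}

\begin{proof}
In the first case, $\Cliff(C) = \lfloor (g-1)/2 \rfloor$, and the expected dimensions of $W^1_d$ and $W^2_{g-2}$ are $2d-g-2$ and $g-12$. So Lemma~\ref{lem:good} applies.

Suppose that $\Cliff(C) \geq 9$. Then $g \geq 19$ and the gonality of $C$ is at least $11$. We prove~(a) by induction on $d$, by the method of Martens and Mumford. Let $A$ be a general point of a component $Z$ of $W^1_d$, so that $h^0(A)=2$. If $A$ has a base point, we use the inductive hypothesis. Otherwise, the base point free pencil trick shows that the tangent space to $W^1_d$ at $A$ has dimension
\[
h^0(2A) - 3 = 2d-g-2+h^1(2A).
\]
If $h^1(2A) \geq 2$, then $2d - 2h^0(2A)+2 \geq 9$, so $\dim Z \leq d-7$. If $h^1(2A) \leq 1$, the right-hand side is at most $d-6$, except when $d = g-4$ and $h^1(2A)=1$. In that case $K-2A$ is effective of degree $6$, so $\dim Z \leq 6 \leq d-6$.

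We now prove~(b). A line bundle $N$ as in~(b) does not embed $C$ in the plane, because $\binom{g-3}{2} > g$. So there is an effective divisor $D$ of degree $2$ such that $M = N-D$ has $h^0(M) = 2$. By Riemann--Roch, $h^0(K-M) = 5$, the divisor $D$ avoids the base locus of $|K-M|$, and it imposes only one condition on this system. Given $M$, there are thus finitely many choices of $D$ if $|K-M|$ is birational onto its image, and at most a one-dimensional family otherwise. As $\dim W^1_{g-4} \leq g-10$, it is enough to show that the bundles $M$ of the second kind depend on at most $g-11$ parameters.

For such $M$, the moving part of $|K-M|$ is the pull-back of a complete $g^4_e$ under a map $C \to C'$ of degree $\mu \geq 2$, and the fixed part has degree $g+2-\mu e$. If $C'$ is rational, then $e = 4$ and $\mu \geq 11$, and by~(a) there are at most $(\mu - 6) + (g+2-4\mu) \leq g-11$ parameters. Otherwise $e \geq 5$ and we may fix the map. The number of parameters is then at most
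\[
(e-4) + (g+2-\mu e) = g-2-(\mu-1)e .
\]
This is at most $g-11$ if $\mu \geq 3$. If $\mu = 2$, then $C$ has a pencil of degree $2(e-3)$, so $e \geq 9$ and the same bound holds.
\end{proof}

\section{Quartics singular along a hyperplane section} \label{sec:quartics}

In this section, $C$ is a canonical curve of genus $g \geq 10$ with $\Cliff(C) \geq 4$ and with a good pencil $A$. Let $x \in H^0(K)$ have reduced divisor $\Gamma = p_1 + \cdots + p_{2g-2}$. Put $W = H^0(K)/\CC x$ and let $J \subset \Sym W$ be the ideal of $\Gamma$. We represent each $p_k$ by a vector of $W^*$, scaled so that $s(p_k)t(p_k) = \Res_{p_k}(st/x)$ for $s,t \in W$. By the residue theorem,
\begin{equation} \label{e:sum}
\sum_{k} a(p_k) = 0 \qquad \text{for all } a \in \Sym^2 W .
\end{equation}
Comparing dimensions, we see that $\Sym^2 W/J_2$ is the space of all functions on $\Gamma$ with sum zero. For $i \neq j$, choose a quadric $e_{ij}$ with value $1$ at $p_i$, value $-1$ at $p_j$, and value $0$ at the other points. Let $J_{ij} \subset J_2$ be the space of quadrics singular at $p_i$ and $p_j$. The quartics in $e_{ij} J_{ij}$ are singular along $\Gamma$. Our first aim is the inclusion
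\begin{equation} \label{e:pair}
e_{ij} \, J_{ij} \subset J^2 .
\end{equation}

Fix $i$ and $j$. Write $p = p_i$, $p' = p_j$ and $\Delta = \Gamma - p - p'$. Let $W_0 \subset W$ be the space of linear forms vanishing at $p$ and $p'$, so that $J_{ij} = J_2 \cap \Sym^2 W_0$. A \emph{factorization} of $q \in J_{ij}$ is a square matrix $v$ with entries in $W_0$ such that $v^2 = q \cdot \mathrm{Id}$. As in~\cite{BEH}, factorizations up to conjugation are the same as finite-dimensional modules over the Clifford algebra $\Cl(q)$ of the quadratic form $q$ on $W_0^*$.

If $v$ has size $n$, then the matrices $v(p_k)$ have square zero, and so have rank at most $n/2$. Consider the sequence
\begin{equation} \label{e:cx}
W^n \longrightarrow \bigoplus_{p_k \in \Delta} \im v(p_k) \longrightarrow \CC^n \longrightarrow 0 ,
\end{equation}
where the first map sends $s$ to the values of $vs$ and the second is the sum. It is a complex by~\eqref{e:sum}, since $v$ vanishes at $p$ and $p'$. Denote by $Z(v)$ the kernel of the first map.

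\begin{Def}
A factorization $v$ is \emph{regular} if $v(p_k)$ has rank $n/2$ for all $p_k \in \Delta$ and~\eqref{e:cx} is exact. It is \emph{linking} if there are $s \in Z(v)$ and $s' \in Z(v^{T})$ such that the quadric $s'^{\,T} s$ does not vanish at $p$.
\end{Def}

\begin{Lem} \label{lem:cliff}
If a quadric $q_0 \in J_{ij}$ of rank four has a regular linking factorization $v_0$ of size four, then~\eqref{e:pair} holds.
\end{Lem}

\begin{proof}
We first show that $e_{ij}q \in J^2$ whenever $q$ has a regular linking factorization $v$. Take $s$ and $s'$ as in the definition. The entries of $vs$ and of $s'^{\,T}v$ are quadrics that vanish on $\Delta$. They also vanish at $p$ and $p'$, because $v$ does. Hence
\[
q \cdot (s'^{\,T} s) = (s'^{\,T} v)(v s) \in J^2 .
\]
For $p_k \in \Delta$, the vector $s(p_k)$ lies in $\ker v(p_k) = \im v(p_k)$, and $s'(p_k)^T$ kills this subspace. So $s'^{\,T}s$ vanishes on $\Delta$ but not at $p$. It is therefore a non-zero multiple of $e_{ij}$ modulo $J_2$, and $e_{ij} q \in J^2$.

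Since~\eqref{e:pair} is a linear condition, it remains to find such a factorization for a general $q \in J_{ij}$. Let $v_q$ be the factorization given by the left action of $\Cl(q)$ on itself, in the basis of square-free monomials in a fixed basis of $W_0^*$. Its entries depend polynomially on $q$.

The kernel of $q_0$ generates a nilpotent ideal of $\Cl(q_0)$, and the quotient is the algebra of $4 \times 4$ matrices. So $\Cl(q_0)$ has a unique simple module, and it is the one given by $v_0$. Thus every factorization of $q_0$ is an iterated extension of copies of $v_0$.

Consider an exact sequence of modules $0 \to v' \to v \to v'' \to 0$ with $v'$ and $v''$ regular. For $p_k \in \Delta$, the rank of $v(p_k)$ is at least the sum of the ranks of $v'(p_k)$ and $v''(p_k)$. So it equals $n/2$, and the three images form a short exact sequence. We obtain a short exact sequence of complexes~\eqref{e:cx}. Its long exact sequence shows that $v$ is regular and that
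\[
0 \longrightarrow Z(v') \longrightarrow Z(v) \longrightarrow Z(v'') \longrightarrow 0
\]
is exact. Hence all factorizations of $q_0$ are regular, and $Z$ is an exact functor on them.

Now $v_0$ is a submodule of $v_{q_0}$, and dually $v_0^T$ is a quotient of $v_{q_0}^T$. Let $s$ and $s'$ show that $v_0$ is linking. View $s$ in $Z(v_{q_0})$ and lift $s'$ to $Z(v_{q_0}^T)$. This does not change $s'^{\,T}s$, so $v_{q_0}$ is linking.

The set of $q \in J_{ij}$ for which $v_q$ and $v_q^T$ are regular is open and contains $q_0$. Over it, $Z(v_q)$ and $Z(v_q^T)$ form vector bundles, so being linking is an open condition as well. Thus $v_q$ is regular and linking for general $q$.
\end{proof}

\begin{Lem} \label{lem:rank4}
Let $p,p'$ be general points of $C$ and let $x$ be a general element of $H^0(K-p-p')$. Then the hypothesis of Lemma~\ref{lem:cliff} holds.
\end{Lem}

\begin{proof}
Since $K-p-p'$ is globally generated, the divisor $\Gamma$ of $x \in H^0(K)$ is reduced. Put $L = K-A$ and $A' = L-p-p'$. By the trisecant lemma, $A'$ is globally generated, of degree $g-1$, with $h^0(A') = 2$. Choose bases $a_1,a_2$ of $H^0(A)$ and $\alpha_1,\alpha_2$ of $H^0(A')$, with $\alpha_2$ non-zero at $p$ and $p'$. The four products $a_k \alpha_l \in H^0(K-p-p')$ are linearly independent, by the base point free pencil trick and the vanishing of $H^0(A-A')$. As $x$ is general, they stay independent in $W_0$. Set
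\[
m = \begin{pmatrix} a_1\alpha_1 & a_1\alpha_2 \\ a_2\alpha_1 & a_2\alpha_2 \end{pmatrix} , \qquad
m^* = \begin{pmatrix} a_2\alpha_2 & -a_1\alpha_2 \\ -a_2\alpha_1 & a_1\alpha_1 \end{pmatrix} , \qquad
v_0 = \begin{pmatrix} 0 & m \\ m^* & 0 \end{pmatrix} .
\]
The quadric $q_0 = \det m \in \Sym^2 W_0$ has rank four and vanishes on $\Gamma$, and $v_0$ is a factorization of it.

\subsubsection*{Step 1: the factorization is regular}
Both $m$ and $m^*$ have rank one at each point of $\Delta$. The complex~\eqref{e:cx} is the direct sum of two complexes $W^2 \to \CC^{2g-4} \to \CC^2 \to 0$, one for $m$ and one for $m^*$. In each of them the second map is surjective, since $\Delta$ is too large to lie in a divisor of $|A|$ or $|A'|$. As $W^2$ has dimension $2g-2$, we must show that the first map has a kernel of dimension four.

This kernel consists of the pairs $(s_1,s_2) \in W^2$ such that $b_1s_1+b_2s_2$ vanishes on $\Delta$. Here $b_1,b_2$ is a basis of $H^0(M)$, with $M = A'$ for $m$ and $M = A$ for $m^*$. By the base point free pencil trick and Riemann--Roch, the multiplication
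\begin{equation} \label{e:mult}
H^0(M) \otimes H^0(K) \longrightarrow H^0(K+M)
\end{equation}
has kernel $H^0(K-M)$ and is surjective. The sections of $K+M$ vanishing on $\Delta$ form the space $H^0(M+p+p')$. Passing from $H^0(K)^2$ to $W^2$, we find that our kernel has dimension
\[
h^0(K-M) + h^0(M+p+p') - 2 .
\]
Since $A + A' = K-p-p'$, in both cases this is $h^0(K-A) + h^0(K-A') - 2 = 4+2-2 = 4$.

\subsubsection*{Step 2: the factorization is linking}
View the sections of $L$ as meromorphic sections of $A'$ with at most simple poles at $p$ and $p'$. Complete $\alpha_1,\alpha_2$ to a basis of $H^0(L)$ by sections $\beta$ and $\beta'$ whose only poles are $p$ and $p'$ respectively. By the surjectivity of~\eqref{e:mult}, there are $s_1,s_2,t_1,t_2 \in H^0(K)$ with
\[
\alpha_1 s_1 + \alpha_2 s_2 = x \beta , \qquad \alpha_1 t_1 + \alpha_2 t_2 = x \beta' .
\]
The right-hand sides vanish on $\Delta$. So $(0,0,s_1,s_2)^T$ lies in $Z(v_0)$ and $(0,0,t_2,-t_1)^T$ lies in $Z(v_0^T)$. We must show that $s_1t_2-s_2t_1$ does not vanish at $p$. Equivalently, the differential
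\[
\frac{s_1t_2-s_2t_1}{x} = \frac{\beta' s_1 - \beta t_1}{\alpha_2}
\]
must have a non-zero residue at $p$. Let $D$ be the divisor of $\alpha_2$ and let $\psi$ be the function $\beta\beta'/(\alpha_1\alpha_2)$. The differential $\beta t_1/\alpha_2$ has poles only on $D+p$. It differs from $\psi x$ by $\beta t_2/\alpha_1$, which is regular along $D$. Therefore the residue in question is
\[
- \Res_p \frac{\beta t_1}{\alpha_2} = \sum_{z \in D} \Res_z \frac{\beta t_1}{\alpha_2} = \sum_{z \in D} \Res_z (\psi x) .
\]
The last expression is linear in $x$. Suppose that it vanishes for all $x \in H^0(K-p-p')$. By Serre duality, there is a function $u \in H^0(D+p+p')$ with the same principal parts as $\psi$ along $D$. Then $\gamma_1 = u\alpha_2$ and $\gamma_2 = (\psi - u)\alpha_1$ lie in $H^0(L)$, and
\[
\beta\beta' = \alpha_1\gamma_1 + \alpha_2\gamma_2 .
\]
This is a non-trivial quadratic relation among the sections of $L$, which is impossible because $A$ is good. So the residue is non-zero for general $x$.
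\end{proof}

To pass from~\eqref{e:pair} to all quartics, we need to glue linear functionals on $J_2$. We identify $J_2^*$ with $\Sym^2 W^*/\mathscr{Q}$, where $\mathscr{Q}$ is the span of the squares $p_k^2$. We normalize the pairing so that $p_k w$ is the functional $q \mapsto (\partial_w q)(p_k)$.

\begin{Lem} \label{lem:glue}
Let $\lambda_1,\ldots,\lambda_{2g-2} \in J_2^*$ be such that $\lambda_i - \lambda_j$ vanishes on $J_{ij}$ for all $i \neq j$. Then there are $w_i \in W^*$ such that $\lambda_i - p_iw_i$ does not depend on $i$.
\end{Lem}

\begin{proof}
The gonality of $C$ is at least $6$. Hence any four points of $\Gamma$ are linearly independent, and $K-D$ is very ample for $D = p_i+p_j+p_k$ with $i,j,k$ distinct. We claim that
\begin{equation} \label{e:triple}
(p_iW^* + p_jW^* + p_kW^*) \cap \mathscr{Q} = \langle p_i^2 , p_j^2 , p_k^2 \rangle .
\end{equation}
By Theorem~\ref{thm:known}\eqref{k:GL}, the space $\Sym^2 H^0(K-D)$ surjects onto $H^0(2K-2D)$. The restriction of the latter space to $\Gamma - D$ has dimension $(3g-9)-(g-3) = 2g-6$, so it consists of all functions on $\Gamma - D$ with sum zero. An element $\sum c_l p_l^2$ of the left-hand side of~\eqref{e:triple} kills these functions. Thus $c_l$ is constant on $\Gamma - D$, and the claim follows from $\sum p_l^2 = 0$.

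The annihilator of $J_{ij}$ in $J_2^*$ is the image of $p_iW^*+p_jW^*$. So we can write $\lambda_i - \lambda_j = p_iw_{ij} - p_jw_{ji}$. Summing over a triangle gives
\[
p_i(w_{ij}-w_{ik}) + p_j(w_{jk}-w_{ji}) + p_k(w_{ki}-w_{kj}) \in \mathscr{Q} .
\]
Apply~\eqref{e:triple} and reduce modulo $p_j$ and $p_k$. We find that $w_{ij}-w_{ik}$ lies in $\langle p_i,p_j,p_k \rangle$. So, for fixed $i$, the affine lines $w_{ij} + \CC p_j$ in $W^*/\CC p_i$ meet pairwise. No three of them are coplanar, since their directions are independent. Hence they all pass through one point, which we lift to $w_i \in W^*$.

Put $\lambda'_i = \lambda_i - p_iw_i$. Then $\lambda'_i - \lambda'_j = c_{ij}p_ip_j$ in $J_2^*$, for some constants $c_{ij}$. Summing over a triangle and using~\eqref{e:triple} again shows that all the $c_{ij}$ are zero.
\end{proof}

\begin{Thm} \label{thm:quartics}
Let $C$ be a curve of genus $g \geq 10$ with $\Cliff(C) \geq 4$ and with a good pencil. A general hyperplane section of $C$ has property $(Q)$.
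\end{Thm}

\begin{proof}
The triples $(\Gamma,p,p')$, where $\Gamma \in |K|$ is reduced and $p,p'$ are distinct points of $\Gamma$, form an open subset of a projective bundle over $C \times C$. This variety is irreducible of the same dimension as $|K|$. Condition~\eqref{e:pair} is constructible on it, and holds on a dense subset by Lemmas~\ref{lem:cliff} and~\ref{lem:rank4}. Therefore a general $\Gamma$ satisfies~\eqref{e:pair} for all pairs $i \neq j$.

Let $G$ be a linear functional on $\Sym^4 W$ that vanishes on $(J^2)_4$. We must show that $G$ vanishes on the quartics singular along $\Gamma$. For $q \in J_2$ and $a \in \Sym^2 W$, the number $G(qa)$ depends on $a$ only through its values on $\Gamma$. So there are $\lambda_k \in J_2^*$ with
\[
G(qa) = \sum_k \lambda_k(q) \, a(p_k) .
\]
Taking $a = e_{ij}$ shows that $\lambda_i - \lambda_j$ vanishes on $J_{ij}$. By~\eqref{e:sum}, we are free to subtract the same functional from all the $\lambda_k$. By Lemma~\ref{lem:glue}, we may thus assume that $\lambda_k = p_kw_k$.

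Define $G_0(h) = \sum_k (\partial_{w_k} h)(p_k)$ for quartics $h$. By the Leibniz rule, $G$ and $G_0$ agree on all the products $qa$, and these span $J_4$. So $G-G_0$ is a linear combination of evaluations at the points of $\Gamma$. Both $G_0$ and $G-G_0$ vanish on the quartics singular along $\Gamma$.
\end{proof}

\begin{Cor} \label{cor:unob}
Under the hypotheses of Theorem~\ref{thm:quartics}, the ring $R_\Gamma$ of a general hyperplane section and the canonical ring $R$ are unobstructed.
\end{Cor}

\begin{proof}
Combine Theorem~\ref{thm:quartics}, Lemma~\ref{lem:dual}(3) and the two parts of Lemma~\ref{lem:cut}.
\end{proof}

\begin{Rem}
The proof of Corollary~\ref{cor:unob} does not use Theorem~\ref{thm:known}\eqref{k:ABS}. By Lemma~\ref{lem:dual}(1), it gives another proof of that theorem for the curves of Proposition~\ref{prop:good}. We have not tried to optimize the bound $\Cliff(C) \geq 9$.
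\end{Rem}

\section{The reconstruction of a canonical curve} \label{sec:rec}

Let $C$ be a smooth canonical curve such that
\begin{equation} \label{e:hyp}
g \geq 11 \text{ and } \Cliff(C) \geq 3, \qquad \text{or} \qquad g = 10 \text{ and $C$ is Brill--Noether general,}
\end{equation}
and write $c = c(C)$. Its canonical ring $R$ has property $(N_2)$ and is unobstructed. In the first case, this follows from Theorem~\ref{thm:known} and Lemmas~\ref{lem:dual} and~\ref{lem:cut}. In the second, it follows from Proposition~\ref{prop:good} and Corollary~\ref{cor:unob}. By Proposition~\ref{prop:exist} and Theorem~\ref{thm:known}\eqref{k:W}, the ring $R$ has a universal extension $\widetilde{R}$, which defines a scheme
\[
X_C \subset \PP^{g+c-1}
\]
of dimension $c+1$. This is the universal extension of~\cite{CDS}. If $c=0$, then $X_C = C$.

Let $\Gamma \subset H$ be a finite scheme in a hyperplane of $\PP^{g-1}$. By a \emph{curve with section $\Gamma$} we mean an arithmetically Cohen--Macaulay curve $Y \subset \PP^{g-1}$, not a cone, such that $Y \cap H = \Gamma$ as schemes. The curve $Y$ may be singular, reducible or non-reduced. Two such curves are \emph{equivalent} if a projectivity that is the identity on $H$ maps one to the other. This agrees with Definition~\ref{def:ext}.

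\begin{Thm} \label{thm:points}
Let $C$ satisfy~\eqref{e:hyp} and let $\Gamma = C \cap H$ be any hyperplane section, reduced or not. Up to equivalence, the curves with section $\Gamma$ are the sections of $X_C$ by the linear spaces of dimension $g-1$ containing $H$, and distinct linear spaces give inequivalent curves. They are thus parameterized by $\PP^c$. In particular, $C$ is the only curve with section $\Gamma$ if and only if its Wahl map is surjective.
\end{Thm}

\begin{proof}
The algebra $\widetilde{R}$ is an extension of $R_\Gamma = R/xR$, where $x$ is an equation of $H$. The associated map $\kappa$ is the composition
\[
\widetilde{R}_1^{\,*} \longrightarrow N(R) \longrightarrow N(R_\Gamma).
\]
The first arrow is bijective by construction and the second by Lemma~\ref{lem:cut}. So $\widetilde{R}$ is a universal extension of $R_\Gamma$, and we apply Proposition~\ref{prop:univ} to the subspaces $\Lambda$ of dimension $g$.
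\end{proof}

\begin{Cor} \label{cor:bir}
The rational map sending a pair $(C,\Gamma)$, with $\Gamma \in |K|$, to the projective equivalence class of the self-associated set $\Gamma \subset \PP^{g-2}$ is birational onto its image if and only if $g = 10$ or $g \geq 12$.
\end{Cor}

\begin{proof}
For these genera, Theorems~\ref{thm:known}\eqref{k:CHM} and~\ref{thm:points} show that the map is generically injective, which suffices in characteristic zero. For $g \leq 9$, the source has dimension $4g-4$ and the target has the smaller dimension $\binom{g-1}{2}$, by~\cite{EP}.

A general curve of genus $11$ lies on a K3 surface~\cite{MM}, so $c \geq 1$ by~\cite{W1}. A general member of the family $\PP^c$ of Theorem~\ref{thm:points} is smooth, because $C$ is. A general $\Gamma$ is in linearly general position and so has finitely many projective automorphisms. Hence this family contains infinitely many non-isomorphic pairs.
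\end{proof}

We next describe the image of this map. For a Gorenstein set $\Gamma$, put $\delta(\Gamma) = h^1(\sI_\Gamma^2(3))$. This number measures the failure of the double points supported on $\Gamma$ to impose independent conditions on cubics. Let $\mathscr{G}$ be the locally closed subset of the Hilbert scheme of $\PP^{g-2}$ formed by the Gorenstein sets. The locus $\mathscr{D} \subset \mathscr{G}$ where $\delta \geq g$ is closed and determinantal.

\begin{Thm} \label{thm:schottky}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a Gorenstein set with properties $(N_2)$ and $(Q)$. There is a curve with section $\Gamma$ if and only if $\delta(\Gamma) \geq g$.
\item If $\Gamma$ is a reduced hyperplane section of a curve $C$ satisfying~\eqref{e:hyp}, then $\delta(\Gamma) = g + c(C)$.
\item For $g \geq 12$, the closure in $\mathscr{G}$ of the set of hyperplane sections of smooth canonical curves is an irreducible component of $\mathscr{D}$.
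\end{enumerate}
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:dual}(2), we have $\delta(\Gamma) = \dim N(R_\Gamma)$ in both (1) and (2). In~(1), the ring $R_\Gamma$ is unobstructed by Lemmas~\ref{lem:dual}(3) and~\ref{lem:cut}, and the statement follows from Propositions~\ref{prop:exist} and~\ref{prop:univ}. Part~(2) follows from the isomorphism $N(R) \simeq N(R_\Gamma)$.

The set in~(3) is irreducible, since the smooth canonical curves transverse to a fixed hyperplane form an irreducible family. Let $\Gamma_0$ be a general member of it, cut on a general curve $C_0$. Then $\delta(\Gamma_0) = g$, so the whole set lies in $\mathscr{D}$. Moreover, $\Gamma_0$ has properties $(N_2)$ and $(Q)$, by Theorem~\ref{thm:quartics}. Both properties are open on $\mathscr{G}$: the Betti numbers and $h^0(\sI_\Gamma^2(4))$ are upper semicontinuous, and $\dim (J^2)_4$ is lower semicontinuous.

Let $\mathscr{D}_0$ be a neighbourhood of $\Gamma_0$ in $\mathscr{D}$, with its reduced structure, on which these properties hold and $\delta = g$. Over $\mathscr{D}_0$, the quadrics, their linear syzygies and the spaces $N(R_\Gamma)$ form vector bundles. After shrinking $\mathscr{D}_0$, we can choose $f$, $\rho$ and the row $F_1$ of Proposition~\ref{prop:exist} to depend regularly on $\Gamma$. Then $P_1$ and $F_2$ are the unique solutions of the linear equations~\eqref{e:three}, so they too depend regularly on $\Gamma$.

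We obtain a family of curves with constant Hilbert polynomial, hence a flat family. Its fibre at $\Gamma_0$ is equivalent to $C_0$ by Theorem~\ref{thm:points}. The nearby fibres are therefore smooth non-degenerate curves of genus $g$ and degree $2g-2$ in $\PP^{g-1}$, that is, canonical curves. So the set in~(3) contains a neighbourhood of $\Gamma_0$ in $\mathscr{D}$.
\end{proof}

We conclude with the second half of Question~\eqref{q:T}.

\begin{Thm} \label{thm:cubic}
Let $C$ be a Brill--Noether general curve of genus $g \geq 10$, or any curve with $\Cliff(C) \geq 9$. Let $U \subset H^0(K)$ be a base point free pencil containing a divisor with property $(Q)$; a general pencil satisfies this condition.
\begin{enumerate}
\item Up to equivalence, the extensions of $R_U$ that are not cones are the sections of $X_C$ by the linear spaces containing the axis $\PP^{g-3} \subset \PP^{g-1}$ of the pencil. Those that are curves are parameterized by the Grassmannian $\mathrm{Gr}(2,c+2)$.
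\item Suppose that the Wahl map of $C$ is surjective. Let $C'$ be any smooth canonical curve with a base point free pencil $U' \subset H^0(K_{C'})$. If the apolar cubics of $(C,U)$ and $(C',U')$ are projectively equivalent, then the pairs $(C,U)$ and $(C',U')$ are isomorphic.
\end{enumerate}
In particular, a general curve of genus $10$ or of genus at least $12$ is determined by a general one of its apolar cubics.
\end{Thm}

\begin{proof}
A general pencil contains a divisor with property $(Q)$ by Proposition~\ref{prop:good} and Theorem~\ref{thm:quartics}. Let $\Gamma$ be such a divisor. Then $R_U$ is the quotient of $R_\Gamma$ by a linear nonzerodivisor. The spaces $T^2(R)_{-2}$ and $T^2(R_\Gamma)_{-2}$ vanish, by Corollary~\ref{cor:unob} and Lemma~\ref{lem:dual}(3). By Lemma~\ref{lem:cut}, both maps
\[
N(R) \longrightarrow N(R_\Gamma) \longrightarrow N(R_U)
\]
are bijective. Hence $\widetilde{R}$ is a universal extension of $R_U$, and Proposition~\ref{prop:univ} gives~(1).

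In~(2), we have $\widetilde{R} = R$ and $\dim N(R_U) = g$. Let $R'$ be the canonical ring of $C'$. By Macaulay's theorem, $R'/(U')$ is isomorphic to $R_U$. So $R'$ is an extension of $R_U$ with $g$ generators, and it is not a cone. The only subspace of $N(R_U)$ of dimension $g$ is the whole space, so Proposition~\ref{prop:univ} gives a graded isomorphism $R' \simeq R$ that carries $U'$ to $U$. The last assertion follows from Theorem~\ref{thm:known}\eqref{k:CHM}.
\end{proof}

\begin{Rem}
In case~(2) the reconstruction is effective. Starting from the cubic, compute the quadrics $f$ apolar to it, their linear syzygies $\rho$, and the space $N(R_U)$. Two elements spanning a complement of $W^*$ in this space give $F_1$, and the first two equations of~\eqref{e:three} give $P_1$ and $F_2$. The quadrics $f+F_1+F_2$ then generate the ideal of $C$.
\end{Rem}

\end{document}
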